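\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ques}[thm]{Question}
\newtheorem{cons}[thm]{Construction}

\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{The minimum sensitivity of balanced bipartite graph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a property of graphs, a pair of vertices is sensitive at a graph $G$ if adding or deleting the edge on that pair changes whether $G$ has the property. The sensitivity of the property is the largest number of pairs that are sensitive at one graph. Tur\'an conjectured that every nontrivial property of $n$-vertex graphs has sensitivity at least $n-1$, and Gao, Mao, Sun and Zuo proposed a bipartite analogue. For two classes of size $n$, their conjecture says that the minimum sensitivity is $n$, and they proved the lower bound $\lceil n/2\rceil$.

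In this paper, we determine this minimum asymptotically: every nontrivial property of bipartite graphs with two classes of size $n$ has sensitivity at least $n-O(n^{3/4})$. More generally, the conjecture of Gao, Mao, Sun and Zuo holds asymptotically whenever the ratio of the class sizes tends to one. No monotonicity is assumed.
\end{abstract}

\maketitle

\section{Background and Introduction}\label{sec:intro}

\subsection{Background and Definitions}

The \emph{sensitivity} of a Boolean function is the largest number of coordinates, at a single input, each of which changes the value of the function when it is flipped. It was introduced by Cook, Dwork and Reischuk~\cite{CDR} to bound the running time of parallel computations. A function of many variables can have very small sensitivity, and Tur\'an~\cite{T} asked how far symmetry prevents this. He proved that every nontrivial property of $n$-vertex graphs has sensitivity at least $\lfloor n/4\rfloor$, and he conjectured that the correct bound is $n-1$.

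This paper concerns the bipartite form of Tur\'an's problem. Throughout, $L$ and $R$ are disjoint sets, called the \emph{classes}, with $|L|=m$, $|R|=n$ and $1\le m\le n$. A \emph{pair} consists of one vertex from each class. A \emph{graph} has vertex set $L\cup R$ and is identified with its set of edges, which is a set of pairs. Isomorphisms are required to preserve each class.

\begin{defn}
An $m\times n$ \textbf{bipartite graph property} is a function $f$ from graphs to $\{0,1\}$ that takes equal values on isomorphic graphs. It is \textbf{nontrivial} if it is not constant.

A pair $g$ is \textbf{sensitive} at $G$ if $f(G\oplus g)\ne f(G)$, where $G\oplus g$ is obtained from $G$ by deleting $g$ if it is an edge and adding $g$ otherwise. Let $S(G)$ be the set of pairs that are sensitive at $G$. For nontrivial $f$ and $b\in\{0,1\}$, put
\[
s_b(f)=\max\{|S(G)|: f(G)=b\}.
\]
The \textbf{sensitivity} of $f$ is $s(f)=\max\{s_0(f),s_1(f)\}$. We write $\sigma(m,n)$ for the minimum of $s(f)$ over all nontrivial $m\times n$ bipartite graph properties.
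\end{defn}

Equivalently, $f$ is a Boolean function of an $m\times n$ matrix that is invariant under permutations of the rows and permutations of the columns.

\subsection{Notation}

The graph with no edges is denoted by $\emptyset$. For a graph $G$, we use $e(G)$ for its number of edges, $N(v)$ for the neighborhood of a vertex $v$, and $G[U]$ for the subgraph induced by a set $U$. We write $G+H$ for the graph obtained by adding the edges of $H$ to $G$. Two distinct vertices of the same class are \emph{twins} if they have the same neighborhood. A \emph{tree component} is a component that is a tree; this includes an isolated vertex. The \emph{order} of a tree is its number of vertices.

\subsection{Observations and Previous Results}

Wegener~\cite{W} proved Tur\'an's conjecture for monotone properties. For general properties, Sun~\cite{S} raised the lower bound to $6n/17$, and Karpas~\cite{K} raised it to $\lfloor n/2\rfloor$ for large $n$. The bipartite problem was posed by Gao, Mao, Sun and Zuo.

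\begin{conj}[Gao, Mao, Sun and Zuo~\cite{GMSZ}]\label{conj:GMSZ}
For all $m\le n$,
\[
\sigma(m,n)\ge \left\lceil \frac{m(n+1)}{m+1}\right\rceil .
\]
In particular, $\sigma(n,n)\ge n$.
\end{conj}

They proved the conjecture when one class has size two and for certain composite functions. In general they proved that $\sigma(m,n)\ge\lceil n/2\rceil$, and we know of no later improvement. The following standard example shows that the conjectured bound would be sharp.

\begin{cons}\label{cons:degree}
Let $d=\lfloor (n+1)/(m+1)\rfloor-1$, and let $f(G)=1$ if and only if some vertex of $L$ has degree at most $d$ in $G$.
\end{cons}

\begin{prop}\label{prop:upper}
For all $m\le n$, we have $\sigma(m,n)\le\lceil m(n+1)/(m+1)\rceil\le n$.
\end{prop}

\begin{proof}
Since $0\le d<n$, the property $f$ in Construction~\ref{cons:degree} is nontrivial. If $f(G)=1$ and $S(G)$ is nonempty, then exactly one vertex of $L$ has degree at most $d$, its degree is $d$, and $S(G)$ consists of the nonedges at that vertex. Hence $s_1(f)\le n-d=\lceil m(n+1)/(m+1)\rceil$. If $f(G)=0$, then $S(G)$ consists of the edges at the vertices of $L$ of degree $d+1$. Hence $s_0(f)\le m(d+1)\le m(n+1)/(m+1)$.
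\end{proof}

Two facts will be used repeatedly. Both are immediate from the definitions, and both go back to Tur\'an's argument~\cite{T}.

\begin{obs}\label{obs:basic}
Let $f$ be a bipartite graph property.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is minimal under inclusion subject to $f(H)\ne f(\emptyset)$, then every edge of $H$ is sensitive at $H$. In particular, $e(H)\le s(f)$.
\item If an automorphism of $G$ maps a pair $g$ to a pair $g'$, then $g\in S(G)$ if and only if $g'\in S(G)$.
\end{enumerate}
\end{obs}

\subsection{Balanced Properties}

Our main result closes the factor of two between the known bounds in the balanced case.

\begin{thm}\label{thm:main}
Every nontrivial $m\times n$ bipartite graph property $f$ with $m\le n$ satisfies
\[
s(f)\ge m-\frac52\left\lceil m^{1/4}\right\rceil^3 .
\]
\end{thm}

Together with Proposition~\ref{prop:upper}, this gives the following.

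\begin{cor}\label{cor:main}
We have $n-O(n^{3/4})\le\sigma(n,n)\le n$. More generally, if $n\to\infty$ and $m/n\to1$, then $\sigma(m,n)=(1-o(1))n$.
\end{cor}

Thus Conjecture~\ref{conj:GMSZ} is asymptotically true for balanced and nearly balanced classes. We do not prove the exact equality $\sigma(n,n)=n$, nor the asymptotic form of the conjecture when $m/n$ is bounded away from one.

The proof follows two graphs $G$ and $G+e$ on which $f$ differs, and modifies them together. If some modification would make their values equal, then the pair involved is sensitive at one of the two graphs. We try to turn the vertices of $L$ into twins of one end of $e$ and, at the same time, the vertices of $R$ into twins of the other end. Each vertex yields a sensitive pair whether the attempt succeeds or fails. The difficulty is that one pair can be the obstruction for both of its ends. We arrange that this causes a loss only through tree components, and we show that small tree components cannot be responsible. About $m+n$ sensitive pairs then remain, shared between just two graphs.

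Several ingredients have antecedents. Copying a neighborhood onto isolated vertices is used by Sun~\cite{S}, Karpas~\cite{K}, and Li and Sun~\cite{LS}. Karpas also adds the sensitivities of two graphs that differ in one edge, and he builds a copy of a tree component on isolated vertices in order to multiply the number of sensitive pairs. Lemma~\ref{lem:trees} is an iterated version of that last idea. The new step is Theorem~\ref{thm:count}, which counts the contributions of both classes at the same two graphs.

Section~\ref{sec:twins} sets up the method for one class, Section~\ref{sec:trees} deals with trees, and Section~\ref{sec:both} proves Theorem~\ref{thm:main}. Section~\ref{sec:further} gives further consequences and open questions.

\section{Twins}\label{sec:twins}

In this section we describe the graphs at which a fixed pair is sensitive, and we illustrate their use on a single class. From now on, $f$ is a nontrivial $m\times n$ bipartite graph property.

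\begin{defn}
Let $e=uv$ be a pair with $u\in L$ and $v\in R$, and let $I$ be a set of vertices containing neither $u$ nor $v$. Let $\C(e,I)$ be the family of graphs $G$ such that $e\notin G$, every vertex of $I$ is isolated in $G$, and $f(G)\ne f(G+e)$. For $G\in\C(e,I)$, put
\[
P(G)=S(G)\cup S(G+e).
\]
\end{defn}

\begin{lem}\label{lem:pairs}
Every $G\in\C(e,I)$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $e\in P(G)$, and $s_0(f)+s_1(f)\ge |P(G)|+1$.
\item If a pair $g$ has no end in $I$ and $g\notin P(G)$, then $G\oplus g\in\C(e,I)$.
\item If $w$ is a twin of $u$ in $G$, then $wv\in P(G)$. If $w$ is a twin of $v$ in $G$, then $uw\in P(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
The graphs $G$ and $G+e$ have different values of $f$, and $e$ is sensitive at both. Therefore
\[
s_0(f)+s_1(f)\ge |S(G)|+|S(G+e)|\ge |P(G)|+1,
\]
which proves (a).

For (b), note that $g\ne e$, so $e\notin G\oplus g$, and that the vertices of $I$ remain isolated. Since $g$ is sensitive at neither $G$ nor $G+e$,
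\[
f(G\oplus g)=f(G)\ne f(G+e)=f((G\oplus g)+e).
\]

Finally, exchanging two twins is an automorphism of $G$, so (c) follows from Observation~\ref{obs:basic}(b).
\end{proof}

Applying the lemma to the larger class recovers the bound of~\cite{GMSZ}, with a gain of one when $n$ is even.

\begin{prop}\label{prop:oneclass}
We have $s_0(f)+s_1(f)\ge n+1$. Hence $\sigma(m,n)\ge\lceil (n+1)/2\rceil$.
\end{prop}

\begin{proof}
Since $f$ is nontrivial, there is a pair $e=uv$ for which $\C(e,\emptyset)$ is nonempty. Choose $G$ in this family to minimize $\sum_{w\in R}|N(w)\mathbin{\triangle}N(v)|$, and let $w\in R\setminus\{v\}$. If $w$ is a twin of $v$, then $uw\in P(G)$ by Lemma~\ref{lem:pairs}(c). Otherwise, take $x\in N(w)\mathbin{\triangle}N(v)$. Flipping $xw$ decreases the sum, so $xw\in P(G)$ by Lemma~\ref{lem:pairs}(b). Since also $e\in P(G)$, every vertex of $R$ lies in a pair of $P(G)$. Thus $|P(G)|\ge n$, and Lemma~\ref{lem:pairs}(a) applies.
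\end{proof}

The same argument applied to $L$ gives $m$ pairs. We cannot simply add the two counts, because a matching meets twice as many vertices as it has pairs. The next section supplies the tool that excludes such obstructions.

\section{Small Trees}\label{sec:trees}

In this section we show that if a graph has enough isolated vertices in both classes, then its small tree components have no effect on a property of low sensitivity.

Fix a positive integer $t$, and for $1\le j\le t$ put
\[
r_j=t^3+t\binom{j}{2}.
\]
Note that $t^3=r_1\le r_2\le\dots\le r_t\le\frac32t^3$, and that $r_j-r_{j-1}=t(j-1)$.

\begin{lem}\label{lem:trees}
Suppose that $s(f)<t^4$, and let $1\le j\le t$. Let $G$ be a graph with at least $r_j$ isolated vertices in each class. Let $T$ be a tree of order $j$ whose edges are pairs and whose vertices are all isolated in $G$. Then $f(G+T)=f(G)$.
\end{lem}

\begin{proof}
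We use induction on $j$. If $j=1$, then $G+T=G$. Suppose that $j\ge2$. Let $\ell$ be a leaf of $T$, let $x_1$ be its neighbor, and let $T_1=T-\ell$.

Each of $T$ and $T_1$ has at most $j-1$ vertices in each class. Since $r_j\ge t(j-1)$, we can choose copies $T_2,\dots,T_t$ of $T_1$ on isolated vertices of $G$, with the classes preserved, so that $T,T_2,\dots,T_t$ are pairwise vertex-disjoint. Let $x_i$ be the vertex of $T_i$ corresponding to $x_1$. Let $Z$ be the set of isolated vertices of $G$ that lie in none of $T,T_2,\dots,T_t$. In each class, $Z$ has at least
\[
r_j-t(j-1)=r_{j-1}
\]
vertices. These vertices are isolated in $G$ and remain so when any of the trees are added.

Let $G'=G+T_1+\dots+T_t$. Adding the trees one at a time and applying the induction hypothesis at each step, we obtain
\begin{equation}\label{eq:build}
f(G')=f(G).
\end{equation}

Consider the pairs $x_iz$, where $1\le i\le t$ and $z$ is either $\ell$ or a vertex of $Z$ in the class of $\ell$. There are at least $t\,r_{j-1}\ge t^4$ of them. Permuting the copies $T_i$ and the isolated vertices $z$ gives automorphisms of $G'$ that take any one of these pairs to any other. By Observation~\ref{obs:basic}(b), either all of them are sensitive at $G'$ or none is. Since $s(f)<t^4$, none is, and in particular
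\begin{equation}\label{eq:leaf}
f(G'+x_1\ell)=f(G').
\end{equation}

Finally, $G'+x_1\ell=(G+T)+T_2+\dots+T_t$. Starting from $G+T$ and applying the induction hypothesis to $T_2,\dots,T_t$ in turn gives
\begin{equation}\label{eq:remove}
f(G'+x_1\ell)=f(G+T).
\end{equation}
The lemma follows from \eqref{eq:build}, \eqref{eq:leaf} and \eqref{eq:remove}.
\end{proof}

\begin{cor}\label{cor:trees}
Suppose that $s(f)<t^4$, and let $G$ have at least $r_t$ isolated vertices in each class. If $K$ is a tree component of $G$ of order at most $t$, then no edge of $K$ is sensitive at $G$.
\end{cor}

\begin{proof}
Let $G_0$ be obtained from $G$ by deleting all edges of $K$. If $g$ is an edge of $K$, then $K-g$ is the disjoint union of two trees $K_1$ and $K_2$. Every subgraph of $G$ has at least $r_t$ isolated vertices in each class, so Lemma~\ref{lem:trees} gives
\[
f(G)=f(G_0+K)=f(G_0)=f(G_0+K_1)=f(G_0+K_1+K_2)=f(G\oplus g).\qedhere
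\]
\end{proof}

\section{Both Classes}\label{sec:both}

In this section we find two graphs, differing in one edge, that between them have a sensitive pair for almost every vertex of $L\cup R$. We then deduce Theorem~\ref{thm:main}.

\begin{thm}\label{thm:count}
Let $I\subseteq L\cup R$, and let $t$ be a positive integer. Suppose that
\begin{enumerate}[label=(\roman*)]
\item some graph $H$ in which every vertex of $I$ is isolated has $f(H)\ne f(\emptyset)$, and
\item at any graph in which every vertex of $I$ is isolated, no edge of a tree component of order at most $t$ is sensitive.
\end{enumerate}
Then
\[
s_0(f)+s_1(f)\ge m+n-|I|-\left\lfloor\frac{m+n}{t+1}\right\rfloor .
\]
\end{thm}

To prove this theorem, we first choose the two graphs. By passing to a subgraph, we may assume that $H$ is minimal subject to $f(H)\ne f(\emptyset)$. Let $e=uv$ be an edge of $H$, with $u\in L$ and $v\in R$. Neither end of $e$ lies in $I$, and by Observation~\ref{obs:basic}(a), the graph $H\oplus e$ belongs to $\C(e,I)$. So this family is nonempty.

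Each $G\in\C(e,I)$ determines the sets
\begin{align*}
X&=N(v), & A&=L\setminus(I\cup X\cup\{u\}),\\
Y&=N(u), & B&=R\setminus(I\cup Y\cup\{v\}),
\end{align*}
and the graph $F=G[A\cup B]$ with vertex set $A\cup B$. The sets $I$, $\{u,v\}$, $X$, $Y$, $A$ and $B$ partition $L\cup R$. Every neighbor of a vertex of $A$ lies in $Y\cup B$, and every neighbor of a vertex of $B$ lies in $X\cup A$.

The remaining pairs of interest join $A$ to $Y$ or $B$ to $X$. We aim to make the isolated vertices of $F$ into twins of $u$ or $v$, and to detach all other vertices of $F$ from $X\cup Y$. The next definition records where this fails.

\begin{defn}
Let $wz$ be a pair with $w\in A$ and $z\in Y$, or with $w\in B$ and $z\in X$. It is a \textbf{defect at $w$} if either
\begin{itemize}
\item $w$ is isolated in $F$ and $wz\notin G$, or
\item $w$ is not isolated in $F$ and $wz\in G$.
\end{itemize}
\end{defn}

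For the rest of the argument, fix $G\in\C(e,I)$ for which the triple
\[
\bigl(\,|X|+|Y|,\ \ e(F),\ \ \text{number of defects}\,\bigr)
\]
is lexicographically least.

\begin{lem}\label{lem:blocked}
The set $P(G)$ contains
\begin{enumerate}[label=(\alph*)]
\item every edge of $G$ incident with $u$ or $v$,
\item every edge of $F$, and
\item every defect.
\end{enumerate}
\end{lem}

\begin{proof}
None of these pairs has an end in $I$. By Lemma~\ref{lem:pairs}(b) and the choice of $G$, it is enough to check that flipping any one of them makes the triple smaller.

Deleting an edge at $u$ or $v$ decreases $|X|+|Y|$. Deleting an edge of $F$ leaves $X$, $Y$, $A$ and $B$ unchanged and decreases $e(F)$. Flipping a defect leaves these four sets and the graph $F$ unchanged, so it removes that defect and creates no other.
\end{proof}

A tree component of $F$ has one edge fewer than it has vertices. The next lemma provides the missing pair when the component is small.

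\begin{lem}\label{lem:extra}
Let $K$ be a tree component of $F$ of order at most $t$. Then $P(G)$ contains a pair with one end in $K$ and the other end in $X\cup Y\cup\{u,v\}$.
\end{lem}

\begin{proof}
If there is a defect at some vertex of $K$, then we are done by Lemma~\ref{lem:blocked}(c). Suppose that there is none.

Assume first that $K$ is a single vertex $w$. If $w\in A$, then $w$ has no neighbor in $B$ and is adjacent to every vertex of $Y$. Hence $N(w)=Y=N(u)$, and $wv\in P(G)$ by Lemma~\ref{lem:pairs}(c). In the same way, if $w\in B$, then $w$ is a twin of $v$ and $uw\in P(G)$.

Now assume that $K$ has an edge $g$. No vertex of $K$ is isolated in $F$, so no vertex of $K$ has a neighbor in $X\cup Y$. Thus $K$ is a component of $G$. It contains neither $u$ nor $v$, so it is also a component of $G+e$. Every vertex of $I$ is isolated in both graphs, so by hypothesis~(ii), the edge $g$ is sensitive at neither. This contradicts Lemma~\ref{lem:blocked}(b).
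\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Suppose that $F$ has $a$ tree components of order at most $t$ and $b$ tree components of order greater than $t$. Then $b\le\lfloor(m+n)/(t+1)\rfloor$. Every other component of $F$ has at least as many edges as vertices, so
\[
e(F)\ge |A|+|B|-a-b.
\]

We count the pairs of $P(G)$ according to how many of their ends lie in $A\cup B$. The pair $e$ and the edges of $G$ at $u$ and $v$ give $1+|X|+|Y|$ pairs with no end in $A\cup B$. Lemma~\ref{lem:extra} gives $a$ pairs with exactly one end in $A\cup B$; they are distinct because these ends lie in different components of $F$. The edges of $F$ give $e(F)$ pairs with both ends in $A\cup B$. Therefore
\begin{align*}
|P(G)|&\ge 1+|X|+|Y|+a+e(F)\\
&\ge 1+|X|+|Y|+|A|+|B|-b\\
&=m+n-|I|-1-b.
\end{align*}
The theorem now follows from Lemma~\ref{lem:pairs}(a).
\end{proof}

It remains to find the isolated vertices that Corollary~\ref{cor:trees} requires. A minimal graph provides them unless its edges already prove the bound.

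\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\lceil m^{1/4}\rceil$ and $r=r_t$, so that $r\le\frac32t^3$. If $s(f)>m-r$, then there is nothing to prove. So assume that $s(f)\le m-r$. In particular, $s(f)<m\le t^4$.

Let $H$ be minimal subject to $f(H)\ne f(\emptyset)$. By Observation~\ref{obs:basic}(a), $H$ has at most $m-r$ edges. Each edge has only one end in each class, so $H$ has at least $r$ isolated vertices in $L$ and at least $n-(m-r)\ge r$ in $R$. Let $I$ consist of $r$ isolated vertices of $H$ from each class.

Hypothesis~(i) of Theorem~\ref{thm:count} holds by the choice of $H$, and hypothesis~(ii) holds by Corollary~\ref{cor:trees}. Hence
\[
2s(f)\ge s_0(f)+s_1(f)\ge (m+n)\left(1-\frac1{t+1}\right)-2r\ge 2m-\frac{2m}{t+1}-2r.
\]
Since $m/(t+1)<t^3$, we conclude that $s(f)\ge m-t^3-r\ge m-\frac52t^3$.
\end{proof}

\section{Exact Bounds and Unbalanced Classes}\label{sec:further}

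In this section we give two more consequences of Theorem~\ref{thm:count}. The first shows that the error term in Corollary~\ref{cor:main} comes entirely from tree components.

\begin{cor}\label{cor:exact}
Let $f$ be a nontrivial $n\times n$ bipartite graph property. If no edge of a tree component of order at most $n$ is sensitive at any graph, then $s(f)\ge n$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:count} with $I=\emptyset$ and $t=n$ gives $s_0(f)+s_1(f)\ge 2n-1$.
\end{proof}

For example, the balanced case of Conjecture~\ref{conj:GMSZ} holds exactly for every property that depends only on the components containing a cycle.

The second consequence applies to classes of any sizes, provided that $f$ is not constant on the graphs with many isolated vertices in both classes.

\begin{cor}\label{cor:sum}
Let $t=\lceil(m+n)^{1/4}\rceil$. If some graph $H$ with at least $\frac32t^3$ isolated vertices in each class has $f(H)\ne f(\emptyset)$, then
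\[
s_0(f)+s_1(f)\ge m+n-4t^3.
\]
\end{cor}

\begin{proof}
If $s(f)\ge t^4$, then $s(f)\ge m+n$ and we are done. Otherwise, let $I$ consist of $r_t$ isolated vertices of $H$ from each class. By Corollary~\ref{cor:trees}, Theorem~\ref{thm:count} applies. We have $|I|\le 3t^3$ and $(m+n)/(t+1)<t^3$, and the bound follows.
\end{proof}

The property of having an isolated vertex in $L$ satisfies $s_0(f)=m$ and $s_1(f)=n$. It is natural to ask whether this example minimizes the sum.

\begin{ques}\label{ques:sum}
Does every nontrivial $m\times n$ bipartite graph property satisfy $s_0(f)+s_1(f)\ge m+n$?
\end{ques}

An affirmative answer would give $\sigma(n,n)=n$ exactly. The same example shows that a lower bound on $s_0(f)+s_1(f)$ alone cannot give more than $\sigma(m,n)\ge\lceil(m+n)/2\rceil$, so the unbalanced case of Conjecture~\ref{conj:GMSZ} needs a further idea. Tur\'an's original conjecture is also out of reach of our count, which finds about one sensitive pair per vertex and divides these pairs between two graphs. This is enough when there are $2n$ vertices and the target is $n$, but it loses a factor of two when there are only $n$ vertices.

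\end{document}
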